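\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Non-intersecting squared Bessel paths\\ with arbitrary starting and ending points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n$ non-intersecting squared Bessel paths with any real parameter $\alpha>-1$. Their starting and ending points are only required to be bounded and to have limiting distributions. We show that the positions at an intermediate time have a limiting density that does not depend on $\alpha$. The local correlations are given by the sine kernel wherever this density is positive, and by the Bessel kernel of order $\alpha$ whenever it has an inverse square root singularity at the hard edge. The largest and smallest paths have Airy fluctuations at all exposed points of the limiting region. The proofs rest on the positivity of the Littlewood--Richardson coefficients, which makes the model a mixture of ensembles with an explicit correlation kernel.
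\end{abstract}

\section{Introduction}

The positions of $n$ one-dimensional diffusions that are conditioned not to meet form a determinantal point process. By the formula of Karlin and McGregor \cite{KM} their joint density is a product of two determinants, which is a biorthogonal ensemble in the sense of Borodin \cite{Bo}. For large $n$ one expects the local statistics of random Hermitian matrices, no matter where the paths start and end. The obstacle is that the correlation kernel contains the inverse of an $n\times n$ matrix, and this inverse is rarely explicit.

For squared Bessel paths the expectation was confirmed by Kuijlaars, Mart\'{\i}nez-Finkelshtein, and Wielonsky \cite{KMW1} when all paths start at one point $a>0$ and end at $0$. They obtained the limiting density and the sine, Airy, and Bessel kernels from a $3\times3$ Riemann--Hilbert problem. Delvaux, Kuijlaars, Rom\'an, and Zhang \cite{DKRZ} extended this to one starting point $a>0$ and one ending point $b>0$. Critical regimes were studied in \cite{KMW2,De,DV,Ku}. If all paths are tied to $0$ at one end, then there is a double integral for the kernel, see e.g.\ \cite{DV}. For two general configurations there are the large deviation results of Guionnet and Huang \cite{GH}, but we know of no local limit theorem.

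More is known for Brownian bridges. Their limit shape exists for general data \cite{GZ,G,BGH}. Huang \cite{H} proved Airy fluctuations of the extreme paths when the limit shape continues beyond the final time, the final density is non-critical and supported on one interval, and the data converge at a nearly optimal rate. Aggarwal and Huang \cite{AH} proved convergence to the sine process for bridges between two walls, when the limit shape is smooth up to the boundary and the data are within $n^{-1+\delta}$ of it. They also predicted Bessel statistics of order $1/2$ at a wall.

In this paper we prove the four limit theorems of \cite{KMW1} for every $\alpha>-1$ and for general starting and ending points. The limiting distributions of these points may be any compactly supported probability measures on $[0,\infty)$, and no rate of convergence is needed.

The starting point is an expansion of both determinants in Schur polynomials, see Section~\ref{sec:mix}. It exhibits the model as a mixture, over a random vector $m$ of integer exponents, of the ensembles studied in \cite{AMW,Ch,FW}. This takes the place of the representation of Brownian bridges as a random matrix plus an independent Gaussian matrix (compare \cite{G}), which is not available for general $\alpha$. For fixed $m$ we apply steepest descent to a double integral, as Johansson \cite{Jo} did for matrices with a Gaussian component. In the bulk this only requires a law of large numbers for $m$.

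The edges depend on finer properties of $m$, and most of the work goes into these. At a soft edge no exponent may come close to the saddle point. We show this in Section~\ref{sec:soft} by displacing the extreme path, in the spirit of the tangent method \cite{CS,Ag}. At the hard edge no small integer may be missing from $m$. In Section~\ref{sec:hard} we derive this from the differential equations of the Br\'ezin--Gross model \cite{BG} and a continued fraction.

\section{Statement of results}

\subsection{Squared Bessel paths}

Fix $\alpha>-1$. The squared Bessel process has the transition density
\[
p^\alpha_t(x,y)=\frac1{2t}\Big(\frac yx\Big)^{\alpha/2}e^{-(x+y)/(2t)}I_\alpha\Big(\frac{\sqrt{xy}}t\Big).
\]
For each $n$ we are given starting points $0\le a_1\le\dots\le a_n$ and ending points $0\le b_1\le\dots\le b_n$. With the time scaling of \cite{KMW1}, the positions $X_1<\dots<X_n$ at time $t\in(0,1)$ have a density proportional to
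\begin{equation}\label{model}
\det\big[p^\alpha_{t/(2n)}(a_i,X_j)\big]\,\det\big[p^\alpha_{(1-t)/(2n)}(X_j,b_i)\big].
\end{equation}
If some of the points coincide or vanish, the law is defined by continuity. We write $R_{n,k}=\det[K_n(\cdot,\cdot)]$ for the $k$-point correlation function. Our only standing assumption is that
\begin{equation}\label{assume}
\sup_n\,(a_n+b_n)<\infty,\qquad\text{and }\ \frac1n\sum_j\delta_{a_j}\ \text{ and }\ \frac1n\sum_j\delta_{b_j}\ \text{ converge weakly.}
\end{equation}

\subsection{The limiting region}

The limit is described through the following known result, due to Guionnet and Zeitouni \cite{GZ}, Guionnet \cite{G}, and Belinschi, Guionnet, and Huang \cite{BGH}. See also \cite[Section 3]{AH} and \cite[Sections 2--3]{H}.

\begin{theorem}\label{thm:BM}
Take $N$ non-intersecting Brownian bridges on $[0,1]$, with variance $1/N$ per unit time, whose starting and ending points are uniformly bounded and have weakly convergent empirical measures. The empirical measure at time $s$ converges weakly in probability, uniformly in $s$, to a limit that depends only on the two limiting measures. For $0<s<1$ the limit has a jointly continuous density $\varrho(s,r)$, and $\Omega=\{\varrho>0\}$ is bounded. There is a function $V$ such that $\partial_s\varrho+\partial_r(V\varrho)=0$ in the sense of distributions. On $\Omega$ the function $\chi=V+i\pi\varrho$ is smooth and satisfies $\partial_s\chi+\chi\,\partial_r\chi=0$.
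\end{theorem}

From now on $\varrho$ belongs to the $N=2n$ bridges from the points $\pm\sqrt{a_j}$ to the points $\pm\sqrt{b_j}$. It is even in $r$. We put
\begin{equation}\label{rho}
\rho(x;t)=\frac{\varrho(t,\sqrt x)}{\sqrt x},\qquad x>0 .
\end{equation}
Let $\DD$ be the compact set that consists of the closure of $\Omega\cap\{r>0\}$ and of the points $(0,\sqrt a)$ and $(1,\sqrt b)$, where $a$ and $b$ run through all limit points, as $n\to\infty$, of starting and ending points.

\begin{definition}
A point $(t,r_0)\in\DD$ with $0<t<1$ and $r_0>0$ is an \emph{upper} (\emph{lower}) \emph{exposed point} if there is a line $r=L(s)$ through it such that the rest of $\DD$ lies strictly below (above) this line.
\end{definition}

\subsection{Limit theorems}

In the four theorems we assume \eqref{assume}, $\alpha>-1$, and $0<t<1$.

\begin{theorem}\label{thm:global}
The measures $\frac1n\sum_j\delta_{X_j}$ converge weakly in probability to $\rho(x;t)\,dx$.
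\end{theorem}

\begin{theorem}\label{thm:sine}
Let $x^*>0$ and $\rho^*=\rho(x^*;t)>0$. Then for every $k$, uniformly on compact subsets of $\R^k$,
\[
\lim_{n\to\infty}\frac1{(n\rho^*)^k}R_{n,k}\Big(x^*+\frac{u_1}{n\rho^*},\dots,x^*+\frac{u_k}{n\rho^*}\Big)=\det\Big[\frac{\sin\pi(u_i-u_j)}{\pi(u_i-u_j)}\Big]_{i,j=1}^k .
\]
\end{theorem}

\begin{theorem}\label{thm:airy}
Let $(t,\sqrt{x^*})$ be an upper exposed point. There is $c>0$ with $\rho(x;t)\sim\pi^{-1}c^{3/2}|x-x^*|^{1/2}$ as $x\to x^*$ within the support. There are numbers $x_n^*\to x^*$ such that for every $k$
\[
cn^{2/3}\big(X_n-x_n^*,\dots,X_{n-k+1}-x_n^*\big)
\]
converges in distribution to the $k$ largest points of the determinantal process with the Airy kernel. At a lower exposed point the same holds for $cn^{2/3}(x_n^*-X_1,\dots,x_n^*-X_k)$.
\end{theorem}

\begin{theorem}\label{thm:bessel}
Let $\varrho(t,0)>0$ and $c=4\pi^2\varrho(t,0)^2$. Then for every $k$, uniformly on compact subsets of $(0,\infty)^k$,
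\[
\lim_{n\to\infty}\frac1{(cn^2)^k}R_{n,k}\Big(\frac{u_1}{cn^2},\dots,\frac{u_k}{cn^2}\Big)=\det\Big[\frac14\int_0^1J_\alpha(\sqrt{su_i})J_\alpha(\sqrt{su_j})\,ds\Big]_{i,j=1}^k .
\]
The entries on the right are the Bessel kernel of order $\alpha$.
\end{theorem}

\begin{remark}
In the model of \cite{KMW1}, where $a_j=a$ and $b_j=0$, we have $\varrho(t,0)>0$ exactly for $t>a/(a+1)$. The two boundary curves are the envelopes of the lines $r=(1-s)\theta+s\theta/(\theta^2-a)$, with $\theta>\sqrt a$ and $0<\theta<\sqrt a$. Every soft edge of that model is therefore an exposed point.
\end{remark}

\begin{remark}
The centering in Theorem~\ref{thm:airy} has to depend on $n$, since \eqref{assume} contains no rate. The starting and ending points are included in $\DD$ because a few isolated ones on the tangent line can change the limit, as in \cite{AFM}. We do not treat critical points, or the edges of a gap between two groups of paths.
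\end{remark}

For fixed $n$ the law and the correlation functions depend continuously on the data. After a small perturbation we may thus assume that the $a_j$ are positive and distinct, and likewise the $b_j$. In the estimates $c$ and $C$ are positive constants independent of $n$, and ``with high probability'' means with probability tending to $1$.

\section{Expansion in Schur polynomials}\label{sec:mix}

\subsection{The mixture}

We put $\beta=\alpha+1$, $\tau=t(1-t)$, and
\[
x_j=\frac{nX_j}\tau,\qquad A_j=\frac{n(1-t)a_j}t,\qquad B_j=\frac{ntb_j}{1-t},\qquad f(y)=\sum_{k\ge0}\frac{y^k}{k!\,\Gamma(k+\beta)}=\frac{I_\alpha(2\sqrt y)}{y^{\alpha/2}} .
\]
Let $\Delta(x)=\prod_{i<j}(x_j-x_i)$. For integers $0\le k_1<\dots<k_n$, the Schur polynomial $s_k(x)=\det[x_j^{k_i}]/\Delta(x)$ has non-negative coefficients. We denote its degree by $|k|$. The Cauchy--Binet formula gives
\begin{equation}\label{FA}
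F_A(x):=\frac{\det[f(A_ix_j)]}{\Delta(A)\Delta(x)}=\sum_kd_k\,s_k(A)s_k(x),\qquad d_k=\prod_i\frac1{k_i!\,\Gamma(k_i+\beta)} .
\end{equation}
By \eqref{model}, the density of $x$ is proportional to $F(x)\Delta(x)^2\prod_jx_j^\alpha e^{-x_j}$, where $F=F_AF_B$.

\begin{proposition}\label{prop:mix}
We have $F=\sum_mc_ms_m$ with $c_m\ge0$. Let $m$ be a random vector with $\PP(m\mid x)=c_ms_m(x)/F(x)$, and put $\ell_i=m_i+\beta$. Given $m$, the vector $x$ has the density
\begin{equation}\label{cond}
\frac{\Delta(x)\det[x_j^{\ell_i-1}]\prod_je^{-x_j}}{\Delta(\ell)\prod_i\Gamma(\ell_i)},\qquad 0<x_1<\dots<x_n .
\end{equation}
\end{proposition}

\begin{proof}
By the Littlewood--Richardson rule, a product of two Schur polynomials is a sum of Schur polynomials. By Andr\'eief's identity the numerator in \eqref{cond} has the integral $\det[\Gamma(\ell_i+j-1)]=\Delta(\ell)\prod_i\Gamma(\ell_i)$.
\end{proof}

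We write $\E_m$ for the expectation with respect to \eqref{cond}.

\subsection{Monotonicity properties}

A function $D\ge0$ is \emph{log-supermodular} if $D(p\vee p')D(p\wedge p')\ge D(p)D(p')$. The FKG inequality says that increasing functions are positively correlated under a log-supermodular probability density on $\R^n$ or $\mathbb Z^n$, see \cite{KR}. The next lemma is classical.

\begin{lemma}\label{lem:TP}
{\rm(a)} On increasing vectors $u$ and $v$, the determinants $D=\det[e^{u_iv_j}]$ and, for positive entries, $D=\det[f(u_iv_j)]$ are log-supermodular in $(u,v)$. In particular $\partial_{v_j}\log D$ increases with $u$.

{\rm(b)} For $D=\det[x_j^{k_i}]$ we have $x_n\partial_n\log D\ge k_n$ and $x_1\partial_1\log D\le k_1$. Hence
\begin{equation}\label{double}
s_k(x_1,\dots,x_{n-1},4x_n)\ge3^{-n}2^{k_n}s_k(x).
\end{equation}
\end{lemma}

\begin{proof}
(a) All minors of the two kernels are positive. If $p$ and $p'$ differ in two coordinates, the inequality follows from the Desnanot--Jacobi identity or from the three-term Pl\"ucker relation. The general case follows by raising the coordinates of $p\wedge p'$ one at a time, beginning with the highest index.

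(b) As a function of $y=x_n$, the determinant vanishes at $x_1,\dots,x_{n-1}$. The derivative of $y^{-k_n}D$ is a sum of $n-1$ powers, so it has at most $n-2$ positive zeros. By Rolle's theorem they all lie in $(x_1,x_{n-1})$. Thus $y^{-k_n}D$ increases for $y>x_{n-1}$. The argument for $x_1$ is the same. For \eqref{double}, first increase $x_n$ to $2x_n$, which increases $s_k$, and then use $(2x_n-x_j)/(4x_n-x_j)\ge1/3$.
\end{proof}

We shall compare $F_A$ with $W=F_{(1,\dots,1)}$. Put $w_j=\partial_j\log W\ge0$.

\begin{lemma}\label{lem:W}
The following hold for $y\in[0,\infty)^n$.
\begin{enumerate}
\item[\rm(a)] $w_j$ is a decreasing function of $y_j$, and $y_jw_j\le C\sqrt{y_j}$.
\item[\rm(b)] Changing one variable $y_i$ with $i\ne j$ changes $y_jw_j$ by at most $1$.
\item[\rm(c)] If $y_i\le y_j$, then $w_i\ge w_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the $y_j$ are distinct. Let $\vartheta=y\,d/dy$, and let $\mathcal V_k$ be the span of $f,\vartheta f,\dots,\vartheta^{k-1}f$. Then $\Delta(y)W(y)$ is a constant multiple of $\det[\vartheta^{i-1}f(y_j)]$. Since $W>0$ in any number of variables, no non-zero element of $\mathcal V_k$ has $k$ zeros in $[0,\infty)$. From $yf=\vartheta(\vartheta+\alpha)f$ we get $y\mathcal V_k\subset\mathcal V_{k+2}$.

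Let $\mathcal P$ be the class of real, non-rational meromorphic functions that map the upper half-plane to itself and have only negative poles. For $h\in\mathcal P$ with poles $-\lambda$ we have
\begin{equation}\label{divided}
h[y,y']:=\frac{h(y)-h(y')}{y-y'}=e_0+\sum_\lambda\frac{e_\lambda}{(y+\lambda)(y'+\lambda)},\qquad e_0\ge0,\quad e_\lambda>0 .
\end{equation}
For fixed $y'\ge0$ it follows that $\hat h=1/h[\,\cdot\,,y']$ is in $\mathcal P$, and that $\hat h>0$ and $0\le\vartheta\log\hat h\le1$ on $[0,\infty)$.

The function $f$ has order $1/2$ and only negative zeros, so $h_0=\vartheta f/f$ is in $\mathcal P$. We expand it in Thiele's continued fraction by putting
\[
h_{k+1}=\frac1{h_k[\,\cdot\,,y_{k+1}]},\qquad\phi_k=\frac f{h_1\cdots h_k},\qquad g_k=\phi_k\prod_{l\le k}(y-y_l).
\]
Then $g_{k+1}=g_kh_k-h_k(y_{k+1})g_k$ and $g_{k+1}h_{k+1}=(y-y_{k+1})g_k$. By induction $g_k\in\mathcal V_{k+1}$ and $g_kh_k\in\mathcal V_{k+2}$. Hence $\phi_k$ and $\phi_kh_k$ are entire of order at most $1/2$. The zeros of $\phi_k$ are negative, so $\phi_k(y)=\phi_k(0)\prod_\lambda(1+y/\lambda)$ with $\lambda>0$, and they include the poles of $h_k$.

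The functions $g_{n-2}$ and $g_{n-2}h_{n-2}$ vanish at $y_1,\dots,y_{n-2}$ and span a complement of $\mathcal V_{n-2}$ in $\mathcal V_n$. Therefore
\begin{equation}\label{twovar}
W(y_1,\dots,y_{n-2},y,y')=\text{const}\cdot\phi_{n-2}(y)\phi_{n-2}(y')\,h_{n-2}[y,y'] .
\end{equation}
For $y'=y_{n-1}$ this is a multiple of $\phi_{n-1}(y)$, which is log-concave and satisfies $\vartheta\log\phi_{n-1}\le\vartheta\log f\le C\sqrt y$. This proves (a). Among the factors of $\phi_{n-1}$ only $h_{n-1}$ depends on $y_{n-1}$, which gives (b). By \eqref{divided}, the right-hand side of \eqref{twovar} is a positive combination of products of factors $(1+y/\lambda)(1+y'/\lambda)$. For fixed $y+y'$ it thus increases with $yy'$, and this is (c).
\end{proof}

\begin{lemma}\label{lem:U}
Let $U_j^\alpha=x_j\partial_j\log F_A(x)$, where the superscript shows the dependence on $\alpha$.
\begin{enumerate}
\item[\rm(a)] If $\bar A\ge A_n$, then $0\le U^\alpha_j\le\bar Ax_jw_j(\bar Ax)\le C(\bar Ax_j)^{1/2}$.
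\item[\rm(b)] $|U_j^\alpha-U_j^{\alpha'}|\le|\alpha-\alpha'|+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemmas~\ref{lem:TP}(a) and~\ref{lem:W}(a) by raising all $A_i$ to $\bar A$.

The number $U_j^\alpha$ is the mean of $x_j\partial_j\log s_k(x)$ under the weights $d_ks_k(A)s_k(x)$. By Lemma~\ref{lem:TP}(a) the function increases with $k$ and the weights are log-supermodular. Increasing $\alpha$ multiplies the weights by a decreasing function, so $U_j^\alpha$ decreases with $\alpha$. If $k$ has the law for $\alpha+1$, then the law of $k+(1,\dots,1)$ has the increasing density $\text{const}\cdot\prod_ik_i$ with respect to the law for $\alpha$. This shift multiplies $s_k(x)$ by $x_1\cdots x_n$, so $U_j^{\alpha+1}+1\ge U_j^\alpha$. These two facts give (b).
\end{proof}

\begin{corollary}\label{cor:tail}
There are $c,M_0>0$ such that $\PP(x_n>Mn)+\PP(m_n>Mn)\le e^{-cMn}$ for all $n$ and $M\ge M_0$.
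\end{corollary}

\begin{proof}
Consider the Laguerre unitary ensemble with weight $x^{pn}e^{-x/2}$, where $p$ is a large fixed integer. By Lemma~\ref{lem:U}(a), the density of $x$ with respect to it is decreasing. The FKG inequality and the usual tail bound for the norm of a Gaussian matrix give the estimate for $x_n$. The one for $m_n$ follows, since $\E[2^{m_n}\mid x]\le3^n\exp(C\sqrt{nx_n})$ by \eqref{double} and Lemma~\ref{lem:U}(a).
\end{proof}

\section{The ensembles with fixed exponents}

\subsection{Kernel and moments}

Let $Q(z)=\prod_i(z-\ell_i)$. The ensemble \eqref{cond} has the correlation kernel \cite{AMW,FW}
\begin{equation}\label{kernel}
K^m(x,y)=\frac1{(2\pi i)^2\,y}\int dz\oint dw\,\frac{\Gamma(z)Q(z)}{\Gamma(w)Q(w)}\,\frac{x^{-z}y^w}{z-w}.
\end{equation}
Here $w$ encircles the $\ell_i$ counterclockwise, and $z$ runs upward on a vertical line in $\Re z>0$ outside this contour. Indeed, the residue at $\ell_i$ is $y^{\ell_i-1}/\Gamma(\ell_i)$ times the function of $x$ whose Mellin transform is $\Gamma(z)Q(z)/(Q'(\ell_i)(z-\ell_i))$. That function is $e^{-x}$ times a polynomial of degree $n-1$, and putting $z=\ell_j$ shows the biorthogonality. By Proposition~\ref{prop:mix}, the correlation functions of $x$ are the expectations $\E\det[K^m(\cdot,\cdot)]$.

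For a measure $\mu$ let $G_\mu(z)=\int(z-s)^{-1}d\mu(s)$. We put
\[
\nu_n=\frac1n\sum_j\delta_{x_j/n},\qquad\sigma_m=\frac1n\sum_i\delta_{\ell_i/n},\qquad\xi_m(z)=z\exp G_{\sigma_m}(z).
\]
Multiplying $\det[x_j^{\ell_i-1}]$ by $\sum_jx_j^p$ gives the sum of the $n$ determinants in which one $\ell_i$ is replaced by $\ell_i+p$. For an integer $p\ne0$ with $p>-\ell_1$, the normalization in \eqref{cond} and the residue theorem therefore give
\begin{equation}\label{moments}
\E_m\int\xi^p\,d\nu_n(\xi)=\frac1{2\pi ip}\oint\frac{\Gamma(nz+p)}{n^p\,\Gamma(nz)}\prod_i\Big(1+\frac p{nz-\ell_i}\Big)dz ,
\end{equation}
where the contour encloses only the poles $\ell_i/n$. (For negative $p$ we use this only when $|p|<\ell_1$.) If $|p|\le n^{1/3}$, and $z$ stays away from $0$ and from the points $\ell_i/n$, then the integrand is $\xi_m(z)^p(1+O(p^2/n))$.

\subsection{The spectral curve}

Consider a deterministic sequence of vectors $m$ with $m_n=O(n)$ and $\sigma_m\to\sigma$. Then $\sigma$ has compact support in $[0,\infty)$ and a density $\sigma'\le1$. Let $\Phi(z)=\log z+G_\sigma(z)$.

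\begin{lemma}\label{lem:curve}
The measures $\E_m\nu_n$ converge to a compactly supported measure $\nu$. The function $\zeta(\xi)=\xi(1-G_\nu(\xi))$ maps the upper half-plane to itself and satisfies there
\begin{equation}\label{curve}
\Phi(\zeta(\xi))=\log\xi .
\end{equation}
In particular $\sigma$ and $\nu$ determine each other.
\end{lemma}

\begin{proof}
By \eqref{moments} the moments converge to $M_p=(2\pi ip)^{-1}\oint e^{p\Phi}dz=O(C^p)$. By Lagrange inversion, the inverse of $e^{\Phi(z)}=z+1+O(1/z)$ near infinity is $\xi-1-\sum_{p\ge1}M_p\xi^{-p}=\zeta(\xi)$. Since $\zeta(\xi)=\xi-1-\int s(\xi-s)^{-1}d\nu(s)$, it preserves the upper half-plane, and \eqref{curve} follows by analytic continuation.
\end{proof}

For $\xi>0$ the phase function of \eqref{kernel} is
\[
S(z)=z\log z-z-z\log\xi+\int\log(z-s)\,d\sigma(s),\qquad S'=\Phi-\log\xi .
\]
Its real part is continuous on $\C$ and behaves like $-\pi|\Im z|/2$ on vertical lines. The next lemma is modeled on Biane's description \cite{Bi} of free convolution with a semicircle.

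\begin{lemma}\label{lem:contour}
There is a continuous function $v_\sigma\ge0$ with compact support in $[0,\infty)$ such that $v\mapsto\Re S(u+iv)$ is strictly increasing on $[0,v_\sigma(u)]$ and strictly decreasing on $[v_\sigma(u),\infty)$. In the upper half-plane, $\Phi$ is real exactly on the graph of $v_\sigma$, and $\Re\Phi'>0$ there. The function $T(u)=\Re S(u+iv_\sigma(u))$ is convex on $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $z=u+iv$ with $v>0$ and $\theta=\arg z$. With the variable $\varphi=\arg(z-s)$ in place of $s$ we have
\[
\Im\Phi(z)=\theta-\int_\theta^\pi\sigma'\,d\varphi,\qquad v\Re\Phi'(z)=\Im\Phi(z)+2\int_\theta^\pi\sigma'\sin^2\varphi\,d\varphi-2\int_{\pi-\theta}^\pi\sin^2\varphi\,d\varphi .
\]
Suppose that $\Im\Phi(z)=0$. Since $\sigma'\le1$ and $\sigma'=0$ near $\varphi=\pi$, we get $\theta<\pi/2$. Then $(\pi-\theta,\pi)$ is the subset of $(\theta,\pi)$ of length $\theta$ on which $\sin^2$ is smallest, and so $\Re\Phi'(z)>0$.

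Now $\partial_v\Im\Phi=\Re\Phi'$, and $\Im\Phi\to\pi/2$ as $v\to\infty$. Hence $\Im\Phi$ has at most one zero on each vertical half-line, and is negative below it and positive above it. Let $v_\sigma(u)$ be the height of this zero, or $0$ if there is none. These signs persist under small changes of $u$, so $v_\sigma$ is continuous. It vanishes at points $u>0$ outside the support of $\sigma$ where $\Phi'(u)>0$, and in particular for large $u$. The monotonicity follows from $\partial_v\Re S=-\Im\Phi$. Finally $T(u)=\max_v\Re S(u+iv)$, and $\Re S$ is subharmonic for $u>0$. So $T$ is convex by the three lines theorem.
\end{proof}

For $\xi_n\to\xi$ define $S_n$ by $e^{nS_n(z)}=n^{-n}\Gamma(nz)Q(nz)(n\xi_n)^{-nz}$. Stirling's formula and $\sigma_m\to\sigma$ give the following.
\begin{enumerate}
\item[(S1)] $\Re S_n\to\Re S$ and $S_n'\to S'$ locally uniformly on $\C\setminus\R$.
\item[(S2)] $\Re S_n\le\Re S+o(1)$ uniformly on strips $\eps\le\Re z\le1/\eps$.
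\item[(S3)] $\Re S_n\ge\Re S-o(1)$ uniformly on compact sets that stay away from $0$ and the points $\ell_i/n$.
\end{enumerate}

\subsection{Estimates near the origin}\label{sec:origin}

The estimates of this subsection hold for all $m$. Let $Y(\eta)=\sum_j(x_j+\eta)^{-1}$ for $\eta>0$. Integration by parts in \eqref{cond} with the vector field $(x_j/(x_j+\eta))_j$ gives
\begin{equation}\label{loop}
\E_m\big[\eta Y(\eta)^2+\alpha Y(\eta)\big]=\E_m\sum_j\frac{x_j}{x_j+\eta}\,(1-\partial_j\log s_m).
\end{equation}
The right-hand side is at most $n$, and $\alpha>-1$. Hence
\begin{equation}\label{Ybound}
\big(\E\,Y(\eta)^2\big)^{1/2}\le\sqrt{n/\eta}+1/\eta .
\end{equation}

Next we write $Q(z)/Q(0)=\Pi_m(z)\Lambda_m^{-z}$, where
\[
\Lambda_m=\prod_i\Big(1+\frac1{\ell_i}\Big)\le\frac{n+\beta}\beta,\qquad\Pi_m(z)=\prod_i\Big(1-\frac z{\ell_i}\Big)\Big(1+\frac1{\ell_i}\Big)^z .
\]
Let $\mathcal C_-$ and $\mathcal C_+$ be the positively oriented boundaries of the parts $\Re z<\beta/3$ and $\Re z>2\beta/3$ of the strip $|\Im z|<1$. Deforming the contours in \eqref{kernel}, we get
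\begin{equation}\label{kernel0}
K^m(x,y)=\frac1{(2\pi i)^2\,y}\int_{\mathcal C_-}dz\int_{\mathcal C_+}dw\,\frac{\Gamma(z)\Pi_m(z)}{\Gamma(w)\Pi_m(w)}\,\frac{(\Lambda_mx)^{w-z}(y/x)^w}{z-w}.
\end{equation}

A factor of $\Pi_m(z)$ with $\ell=\ell_i\ge2+2|z|$ equals $\exp O((1+|z|)^2/\ell^2)$. Any other factor has modulus at most $(1+|z|/\ell)(1+1/\ell)^{\beta/3}$ on $\mathcal C_-$, and at least $\min(1,|\ell-z|/\ell)$ on $\mathcal C_+$. We multiply these bounds over all $\ell\in\{\beta,\beta+1,\dots\}$ and use Stirling's formula. This gives $|\Pi_m(z)|\le e^{C(1+|z|)}$ on $\mathcal C_-$ and $|\Pi_m(w)|\ge e^{-C(1+|w|)}$ on $\mathcal C_+$.

On these contours $\Gamma(z)$ and $1/\Gamma(w)$ decay faster than any exponential, and $\Re(w-z)\ge\beta/3$. So if $nx$ and $|\log(y/x)|$ are bounded, the integrand in \eqref{kernel0} has an integrable majorant independent of $m$ and $n$, and
\begin{equation}\label{Kbound}
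|K^m(x,y)|\le C(nx)^{\beta/3}/y .
\end{equation}
In particular $x_1\ge n^{-2}$ with high probability.

\section{The global behavior}\label{sec:global}

We write $\PP^\alpha$ and $\E^\alpha$ when the parameter varies. Three facts connect a general $\alpha$ with Brownian bridges.

\emph{Folding.} For $\alpha=-1/2$ and $\alpha=1/2$, the function $f(y)$ is a multiple of $\cosh(2\sqrt y)$ and $\sinh(2\sqrt y)/\sqrt y$. In the Karlin--McGregor determinants for the $2n$ Brownian bridges we may replace the exponentials by these even and odd functions. The matrix in Andr\'eief's identity for an even test function is then block diagonal, as in \cite{Fo}. It follows that the squares of the $2n$ Brownian positions at time $t$ are distributed as the union of two independent copies of \eqref{model}, with $\alpha=-1/2$ and $\alpha=1/2$.

\emph{Log-concavity.} The probability that independent Brownian bridges jointly stay in a convex set is a log-concave function of their end points, by Pr\'ekopa's theorem \cite{Pr}. So for $\alpha=1/2$ the density of $r=(\sqrt{X_j})_j$ is $e^{-n|r|^2/\tau}$ times a log-concave function. A $1$-Lipschitz function of $r$ therefore deviates by more than $\delta$ from its mean, or from its median, with probability at most $2e^{-cn\delta^2}$, see \cite{Le}.

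\emph{Change of $\alpha$.} By Lemma~\ref{lem:U}(b), the density $\mathcal R=d\PP^\alpha/d\PP^{1/2}$ of the laws of $x$ satisfies $|x_j\partial_j\log\mathcal R|\le C$. Suppose that $\PP^{1/2}(\mathcal G)\ge1/2$, so that $\inf_{\mathcal G}\mathcal R\le2$, and that $\mathcal G$ has diameter $d$ in the metric $\sum_j|\log x_j-\log x_j'|$. Then for every event $\mathcal E$,
\begin{equation}\label{transfer}
\PP^\alpha(\mathcal E)\le2e^{Cd}\,\PP^{1/2}(\mathcal E)+\PP^\alpha(\mathcal G^c).
\end{equation}

From now on $\nu$ is the measure $\tau\rho(\tau\xi;t)\,d\xi$.

\begin{proposition}\label{prop:LLN}
We have $\nu_n\to\nu$ in probability. There is a unique $\sigma$ that corresponds to $\nu$ as in Lemma~\ref{lem:curve}. For every $M$ and every weak neighborhood $\mathcal U$ of $\sigma$, we have for large $n$
\[
\PP(m_n\le Mn,\ \sigma_m\notin\mathcal U)\le e^{-cn^{3/2}} .
\]
\end{proposition}

\begin{proof}
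By \eqref{cond}, $\E_m\prod_jx_j^{-\beta/2}=\prod_i\Gamma(\ell_i-\beta/2)/\Gamma(\ell_i)\le C^n$. Together with Corollary~\ref{cor:tail} for $M=\sqrt n$, this shows that $\mathcal G=\{\sum_j|\log x_j|\le n^{3/2}\}$ satisfies $\PP^\alpha(\mathcal G^c)\le e^{-cn^{3/2}}$ for each $\alpha$.

Let $\phi$ be smooth with compact support. Then $\nu_n(\phi)$ is a $Cn^{-1/2}$-Lipschitz function of $r$. Log-concavity and \eqref{transfer} give, for fixed $\delta>0$ and large $n$,
\begin{equation}\label{conc}
\PP^\alpha\big(|\nu_n(\phi)-\E^{1/2}\nu_n(\phi)|>\delta\big)\le e^{-cn^{3/2}} .
\end{equation}
In particular the means for $\alpha=\pm1/2$ differ by $o(1)$. Their average tends to $\nu(\phi)$ by folding and Theorem~\ref{thm:BM}. So \eqref{conc} also holds with $\nu(\phi)$ in place of the mean.

By Markov's inequality, $\E_m\nu_n$ then lies in any given neighborhood of $\nu$, except with probability $e^{-cn^{3/2}}$. Hence there are sequences with $m_n=O(n)$ and $\E_m\nu_n\to\nu$. By Lemma~\ref{lem:curve}, all limit points of $\sigma_m$ along all such sequences are the same measure $\sigma$. Consequently, if $n$ is large, $m_n\le Mn$, and $\E_m\nu_n$ is close enough to $\nu$, then $\sigma_m\in\mathcal U$.
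\end{proof}

We call a deterministic sequence of vectors $m$ \emph{admissible} if $m_n=O(n)$ and $\sigma_m$ tends to this $\sigma$.

\section{Analysis near an exposed point (soft edges)}\label{sec:soft}

Let $(t,r_0)$ be an exposed point with line $L$. Upper signs refer to an upper point and lower signs to a lower point. We call the lower side of a line \emph{inner} in the first case, and the upper side in the second. We put $q=r_0^2/\tau$, and $j_*=n$ or $j_*=1$, respectively.

\subsection{The boundary curve}

We use the complex curve attached to the Burgers equation, as in \cite{KO} and \cite[Section 3]{H}. We also use Alexander's reflection principle \cite{Al}: if $\mathcal B\subset\C^2$ is a ball with real center, and $\mathcal A$ is a closed analytic subset of $\mathcal B\setminus\R^2$ of pure dimension one that is invariant under complex conjugation, then the closure of $\mathcal A$ in $\mathcal B$ is analytic.

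\begin{proposition}\label{prop:edge}
Near $(t,r_0)$ the set $\DD$ is the inner side of an analytic curve $r=\gamma(s)$. For some $\kappa>0$,
\[
\gamma(s)=L(s)\mp\frac\kappa4(s-t)^2+O(|s-t|^3),\qquad\pi\varrho(t,r_0\mp h)=\sqrt{\kappa h}\,(1+O(h))\quad\text{as }h\downarrow0 .
\]
\end{proposition}

\begin{proof}
On $\Omega\cap\{r>0\}$ put $\omega=\chi-L'$ and $\eta=r-L(s)-(s-t)\omega$. Then
\begin{equation}\label{inverse}
s-t=-\frac{\Im\eta}{\Im\omega},\qquad r-L(s)=\eta+(s-t)\omega=-\frac{\Im(\eta\bar\omega)}{\Im\omega},
\end{equation}
so $(\omega,\eta)$ is an embedding. The Burgers equation says that $d\eta\wedge d\omega=0$, and hence the image is a complex curve. On it $|\Im\eta|\le\Im\omega=\pi\varrho$. If $(\omega,\eta)$ is small, then so is $r-L(s)$, and $(s,r)$ is close to the exposed point. By the continuity of $\varrho$, the curve is therefore closed in $\mathcal B\setminus\R^2$ for a small ball $\mathcal B$ around the origin.

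We claim that the origin is a limit point of the curve. Let $H(s,r)$ be the mass of $\varrho(s,\cdot)$ on $(r,\infty)$ in the upper case, and on $(0,r)$ in the lower case. On $\Omega$ we have $dH=\pm\varrho\,(V\,ds-dr)$. For a small fixed $\delta$, consider
\[
\mu(\eps)=\max_{|s-t|\le\delta}H(s,L(s)\mp\eps).
\]
This function is Lipschitz and $\mu(0)=0$. For small $\eps>0$ it is positive and the maximum is attained in the interior. So there are arbitrarily small $\eps$ with $\mu'(\eps)>0$. At a corresponding maximum point we have $\varrho=\mu'(\eps)>0$, and then $V=L'$. These points tend to $(t,r_0)$, where $\varrho=0$. This proves the claim.

By the reflection principle, the closure of the union of the curve and its conjugate is analytic in $\mathcal B$. Take a branch through the origin. Since $|\Im\eta|\le|\Im\omega|$, the function $\omega$ is not constant on it, and $\eta$ is real whenever $\omega$ is real. Its Puiseux series is thus a real power series $\eta=\eta(\omega)$, which is non-zero by \eqref{inverse}. Let $e\omega^d$ be its leading term. Since $s\to t$ as $\omega\to0$, we have $d\ge2$. Moreover,
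\[
r-L(s)=-e|\omega|^2\,\frac{\Im\omega^{d-1}}{\Im\omega}+O(|\omega|^{d+1})
\]
has constant sign for $\Im\omega>0$. This forces $d=2$ and $\pm e>0$.

Write $\omega=p+i\sqrt y$. By \eqref{inverse}, $s$ and $r$ are analytic functions of $(p,y)$ with
\[
s-t=-2ep+O(p^2+|y|),\qquad r-L(s)=-e(p^2+y)\big(1+O(|p|+|y|)\big).
\]
This map is invertible near the origin. Let $\gamma$ be the image of $y=0$ and put $\kappa=1/|e|$. On the inner side of $\gamma$ we have $\pi^2\varrho^2=y$, and both expansions follow. There $dH=O(\sqrt y)$, so $H$ is constant on $\gamma$, and its value is $H(t,r_0)=0$. Thus there is no mass on the outer side.
\end{proof}

\subsection{The extreme path}

\begin{lemma}\label{lem:barrier}
Consider bridges as in Theorem~\ref{thm:BM}, on any time interval and numbered from below. Let $j/N\to\theta\in(0,1]$, and let $\tilde L$ be a line above which the limiting mass is at most $1-\theta$ at all times. If both ends of path $j$ lie below $\tilde L+o(1)$, then for every $\eps>0$ the whole path lies below $\tilde L+\eps$ with high probability. The reflected statement also holds.
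\end{lemma}

\begin{proof}
Let $k=\lfloor\delta N\rfloor$ with $\delta$ small. By Theorem~\ref{thm:BM}, path $j-k$ lies below $\tilde L+\eps/3$ with high probability. Condition on all paths except $j-k+1,\dots,j$. Non-intersecting bridges increase stochastically with their end points and their two barriers \cite{CH}. So these $k$ paths are dominated by $k$ non-intersecting bridges that start and end on $\tilde L+2\eps/3$ and are conditioned to stay above $\tilde L+\eps/3$. Without the last condition they are the eigenvalues of a Hermitian Brownian bridge, and with high probability they stay within $O(\sqrt\delta)<\eps/3$ of that line.
\end{proof}

\begin{lemma}\label{lem:extreme}
We have $x_{j_*}/n\to q$ in probability.
\end{lemma}

\begin{proof}
In view of $\nu_n\to\nu$, it suffices to show that $\mathcal E=\{\pm(\sqrt{X_{j_*}}-r_0)>\eps\}$ has probability $o(1)$. Apply Lemma~\ref{lem:barrier} with the line $L$ to Brownian path $n+j_*$, and with $-L$ to its mirror image. Folding gives $\PP^{1/2}(\mathcal E)\to0$ for every $\eps$, and log-concavity improves this to $\PP^{1/2}(\mathcal E)\le e^{-cn}$.

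By \eqref{transfer} it remains to find sets $\mathcal G$ of diameter $o(n)$ that have high probability for both parameters. Such sets exist if, for each $\alpha$, the image of $\nu_n$ under the logarithm converges to that of $\nu$ in the Wasserstein distance $W_1$, in probability. We have weak convergence, and $n^{-2}\le x_j\le M_0n$ with high probability. The required uniform integrability at $0$ follows from \eqref{Ybound}:
\[
\E\sum_j\log\frac{x_j+\delta n}{x_j+n^{-2}}=\int_{n^{-2}}^{\delta n}\E\,Y(\eta)\,d\eta\le2\sqrt\delta\,n+3\log n,\qquad0<\delta<1 .\qedhere
\]
\end{proof}

Let $r=r_0\pm h$ with $h>0$ small. Let $L_0$ and $L_1$ be the lines through $(t,r)$ that touch $\gamma$ before and after time $t$. They tend to $L$ as $h\to0$. By Proposition~\ref{prop:edge} and compactness, $\DD$ lies on their inner sides, and
\begin{equation}\label{slopes}
\pm(L_0'-L_1')=2\sqrt{\kappa h}+O(h).
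\end{equation}

\begin{lemma}\label{lem:force}
Consider deterministic configurations $x$ with $x_n=O(n)$, $\nu_n\to\nu$, and $x_{j_*}/n\to q$. After $x_{j_*}$ is moved to $nr^2/\tau$, we have
\[
\pm\Big(\frac{x_{j_*}}n\partial_{j_*}\log(\Delta F_A)-\frac{r^2}t+rL_0'\Big)\le o(1),\qquad
\pm\Big(\frac{x_{j_*}}n\partial_{j_*}\log(\Delta F_B)-\frac{r^2}{1-t}-rL_1'\Big)\le o(1).
\]
\end{lemma}

\begin{proof}
By time reversal it is enough to prove the first inequality. Let $\mathbf u$ and $\mathbf v$ consist of the $N=2n$ points $\pm\sqrt{a_i}$ and $\pm\sqrt{\tau x_i/n}$ in increasing order. Then $v_j=r$ for $j=n+j_*$. Put $Z_s(\mathbf u,\mathbf v)=\det[e^{-N(u_i-v_k)^2/(2s)}]$. Apart from Gaussian factors, $Z_t$ is the product of the two determinants for $\alpha=\pm1/2$. We differentiate this identity with respect to $r$, which moves $v_j$ and its mirror image. By symmetry and Lemma~\ref{lem:U}(b),
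\[
\frac{x_{j_*}}n\partial_{j_*}\log(\Delta F_A)=\frac{r^2}t+\frac rN\,\partial_{v_j}\log Z_t(\mathbf u,\mathbf v)+O(1/n).
\]
So we must show that $\pm(N^{-1}\partial_{v_j}\log Z_t+L_0')\le o(1)$.

Fix $s_0<t$ such that $L$ and $L_0$ are positive on $[s_0,t]$. Let $\mathbf y$ be the position at time $s_0$ of the non-intersecting bridges from $\mathbf u$ to $\mathbf v$ on $[0,t]$. By Theorem~\ref{thm:BM} and the Markov property, their limit shape is $\varrho$. The Chapman--Kolmogorov equation gives
\[
\partial_{v_j}\log Z_t(\mathbf u,\mathbf v)=\E\,\partial_{v_j}\log Z_{t-s_0}(\mathbf y,\mathbf v).
\]
By the Harish-Chandra--Itzykson--Zuber formula,
\[
\frac1N\big|\partial_{v_j}\log Z_{t-s_0}(\mathbf y,\mathbf v)\big|\le\frac{r+\max_i|y_i|}{t-s_0}+\frac1N\sum_{k\ne j}\frac1{|r-v_k|}.
\]
This is bounded in $L^2$, by comparison with bridges that have equal end points. We may therefore discard events of vanishing probability.

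By Lemma~\ref{lem:barrier} we are left with bounded sequences $\mathbf y$ with limiting density $\varrho(s_0,\cdot)$ that satisfy the following up to $o(1)$. The point $y_j$ is on the inner side of $L_0$. Its inner neighbor is on the inner side of both $L_0$ and $L$. In the lower case, $y_{j-1}$ lies below $-L_0$.

We move $y_j$ outward to $L_0(s_0)\pm\eps$. This increases $\pm\partial_{v_j}\log Z_{t-s_0}$ by Lemma~\ref{lem:TP}(a). As a function of $v_j$,
\[
Z_{t-s_0}=\text{const}\cdot e^{-N(v_j-y_j)^2/(2(t-s_0))}\,P(v_j),
\]
where $P(v_j)$ is the probability that an independent bridge from $y_j$ to $v_j$ avoids the system of the other $N-1$ non-intersecting bridges. Lemma~\ref{lem:barrier} applies to that system. Up to $o(1)$, its inner paths stay on the inner side of both $L_0$ and $L$, and in the lower case its other paths stay below $-L_0$. The segment from $(s_0,y_j)$ to $(t,r)$ is at a positive distance from these regions. Hence $P\to1$ in a neighborhood of $r$. Since $P$ is log-concave, $P'(r)/P(r)\to0$. Thus
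\[
\pm\big(N^{-1}\partial_{v_j}\log Z_{t-s_0}+L_0'\big)\to\frac\eps{t-s_0},
\]
and $\eps>0$ is arbitrary.
\end{proof}

\subsection{A gap in the exponents}

Put $z_c=\zeta(q)$. For $\xi=r^2/\tau$ we have $\zeta(\xi)=\xi-r\int(r-r')^{-1}\varrho(t,r')\,dr'$. So by Proposition~\ref{prop:edge},
\begin{equation}\label{zetaedge}
\zeta\big((r_0\pm h)^2/\tau\big)=z_c\pm r_0\sqrt{\kappa h}+O(h).
\end{equation}

\begin{proposition}\label{prop:gap}
There is $\delta>0$ such that with high probability
\begin{equation}\label{gap}
\pm(z_c-\ell_i/n)\ge\delta\qquad\text{for all }i .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:extreme} we may condition on a sequence $x$ as in Lemma~\ref{lem:force}. Let $x^{(u)}$ be obtained from $x$ by moving $x_{j_*}$ to $n\xi$, where $\xi=qe^{\pm u}=(r_0\pm h)^2/\tau$. We add the two inequalities of that lemma and remove one factor $\Delta$, which contributes $\xi G_\nu(\xi)+o(1)$. With \eqref{slopes} and \eqref{zetaedge} we get, for some $u_1>0$ and each $u\in(0,u_1]$,
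\[
\frac1n\frac d{du}\log(\Delta F)(x^{(u)})\le\pm\big(\zeta(\xi)-r(L_0'-L_1')\big)+o(1)\le\pm z_c-c\sqrt u+o(1).
\]
The left-hand side is bounded on $[\eps,u_1]$, so we may integrate this estimate.

On the other hand $\frac d{du}\log(\Delta s_m)(x^{(u)})\ge\pm m_{j_*}$ by Lemma~\ref{lem:TP}(b). If $m_n\le M_0n$, then passing from $x$ to $x^{(\eps)}$ changes $\log s_m$ by at most $C\eps n$. By Lemma~\ref{lem:U}(a) the same is true of $\log F$. Since $\PP(m\mid x)=c_ms_m(x)/F(x)$, we obtain for large $n$
\[
\E\Big[1_{m_n\le M_0n}\,e^{\pm(u_1-\eps)m_{j_*}}\,\Big|\,x\Big]\le e^{C\eps n}\,\frac{(\Delta F)(x^{(u_1)})}{(\Delta F)(x^{(\eps)})}\le\exp\Big(n\big(\pm(u_1-\eps)z_c-cu_1^{3/2}+C\eps\big)\Big),
\]
with constants independent of $\eps$. Choose $\eps$ small and apply Markov's inequality and Corollary~\ref{cor:tail}.
\end{proof}

We have $z_c>0$. This follows from \eqref{gap} in the upper case, and from $G_\nu(q)<0$ in the lower case. So $\Phi$ is analytic at $z_c$, and \eqref{curve} and \eqref{zetaedge} give
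\begin{equation}\label{saddle}
\Phi(z_c)=\log q,\qquad\Phi'(z_c)=0,\qquad\Phi''(z_c)=\pm\frac4{\kappa r_0^3}.
\end{equation}
Along admissible sequences that satisfy \eqref{gap}, the function $\xi_m$ therefore has a real critical point $z_m\to z_c$. We put $q_m=\xi_m(z_m)$, so that $q_m\to q$.

\subsection{Concentration of the edge}

It remains to show that $q_m$ is deterministic on the scale $n^{-2/3}$. The first step of the next proof is a form of Newman's inequality \cite{Ne}.

\begin{lemma}\label{lem:linear}
If $\phi$ is monotone and $1$-Lipschitz, then $\E\,|\nu_n(\phi)-\E\nu_n(\phi)|\le C/n$.
\end{lemma}

\begin{proof}
We may assume that $\phi$ increases. Let $g=n\nu_n(\phi)$ and $\Sigma=\sum_jx_j/n$. Both $g$ and $\Sigma-g$ are increasing. The FKG and Jensen inequalities give $\E e^{s(g-\E g)}\le\E e^{s(\Sigma-\E\Sigma)}$ for $s>0$. So it is enough to show that, for one fixed $s>0$, tilting by $e^{s\Sigma}$ increases the mean of $\Sigma$ by $O(1)$.

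Put $\theta=(1-s/n)^{-1}$. The semigroup property of $p^\alpha_t$ can be written as
\[
\int_0^\infty f(Ax)f(Bx)\,x^\alpha e^{-x/\theta}dx=\theta^\beta e^{\theta(A+B)}f(\theta^2AB).
\]
By Andr\'eief's identity the tilted partition function is $\theta^{n(n+\alpha)}e^{\theta\sum(A_i+B_i)}F_A(\theta^2B)$. Hence the tilted mean of $n\Sigma$ is
\[
\theta n(n+\alpha)+\theta^2\sum_i(A_i+B_i)+2\theta\langle|k|\rangle_\theta ,
\]
where $\langle\cdot\rangle_\theta$ is the mean under the weights $d_ks_k(A)s_k(\theta^2B)$.

By \eqref{double} and Lemma~\ref{lem:U}(a), $\langle2^{k_n}\rangle_\theta\le e^{Cn}$ for $1\le\theta\le2$. Thus $\langle|k|\rangle_\theta=O(n^2)$, and for a large $M$ this mean changes by $o(1)$ if we condition on $k_n\le Mn$ or on $k_n\le Mn-1$. Choose $s$ so that $\theta^2\le1+1/(Mn)$. If $k$ has the law $\langle\cdot\rangle_1$, then the law of $k+(1,\dots,1)$ has a density proportional to $\prod_ik_i(k_i+\alpha)\theta^{-2k_i}$ with respect to $\langle\cdot\rangle_\theta$. This density is increasing on $\{k_n\le Mn\}$. The FKG inequality on this set gives $\langle|k|\rangle_\theta\le\langle|k|\rangle_1+n+o(1)$, which proves the lemma.
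\end{proof}

\begin{proposition}\label{prop:center}
There are numbers $q^*_n\to q$ such that $n^{2/3}(q_m-q^*_n)\to0$ in probability.
\end{proposition}

\begin{proof}
Fix a small $\eps$ and put $R=qe^{\pm2\eps}$. We work on the event that \eqref{gap} holds, $m_n\le M_0n$, and $\sigma_m$ is close to $\sigma$. On the circle $|z|=z_c$ the function $\pm\Re G_{\sigma_m}$ is largest at $z_c$, so $|\xi_m/R|^{\pm1}\le e^{-\eps}$ there. For $p\ge1$ put
\[
e_p(m)=\frac1{2\pi ip}\oint_{|z|=z_c}\Big(\frac{\xi_m(z)}R\Big)^{\pm p}dz=O(e^{-\eps p}).
\]
By \eqref{moments}, $\E_m\int(\xi/R)^{\pm p}d\nu_n=e_p(m)+O(p^2e^{-\eps p}/n)$ for $p\le n^{1/3}$. In the lower case we have moved the contour through infinity, which adds the constant $-R$ when $p=1$.

The case $p=\lfloor n^{1/3}\rfloor$ shows that we may replace $(\xi/R)^{\pm p}$ by its minimum with $1$, at the cost of an error $O(e^{-\eps n^{1/3}})$. The truncated function is monotone and $p/R$-Lipschitz. Let $m'$ be an independent copy of $m$. Lemma~\ref{lem:linear}, applied for $p\le(\log n)^2$, gives with high probability
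\begin{equation}\label{coeff}
\sum_{p\ge1}|e_p(m)-e_p(m')|\le n^{-0.9}.
\end{equation}

The function $z\xi_m'/\xi_m=1-\int z(z-s)^{-2}d\sigma_m(s)$ is monotone and positive on $(z_m,\infty)$ in the upper case, and on $(0,z_m)$ in the lower case. So $\xi_m$ has a real analytic inverse there. By Lagrange inversion at $\infty$ or at $0$, this inverse is
\[
\xi-1-\sum_pe_p(m)(R/\xi)^p\quad(\xi\ge R),\qquad\text{or}\qquad\sum_pe_p(m)(\xi/R)^p\quad(0<\xi\le R).
\]
Fix a disk around $z_c$, independent of $\eps$, in which $\xi_m$ and $\xi_{m'}$ are analytic and uniformly bounded. By \eqref{coeff}, $|\xi_m-\xi_{m'}|\le Cn^{-0.9}$ on a real segment that joins the boundary of this disk to a point at distance $O(\sqrt\eps)$ from $z_c$. For small $\eps$ this segment has harmonic measure at least $0.9$, seen from any point near $z_c$. The two-constants theorem gives $|\xi_m-\xi_{m'}|\le Cn^{-0.81}$ near $z_c$.

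Since $q_m$ is the minimum or the maximum of $\xi_m$ on a small real interval around $z_c$, we get $|q_m-q_{m'}|\le Cn^{-0.81}$ with high probability. Take for $q^*_n$ a median of $q_m$.
\end{proof}

\section{Analysis near the origin (hard edge)}\label{sec:hard}

In this section $c_0=\pi^2\tau\varrho(t,0)^2$ is positive. By \eqref{rho}, $\nu$ has density $\sim\sqrt{c_0}/(\pi\sqrt\xi)$ at $0$. Hence
\begin{equation}\label{gasym}
g(\eps):=-G_\nu(-\eps)\sim\sqrt{c_0/\eps}\qquad\text{as }\eps\downarrow0 .
\end{equation}

We first show that the factor $F$ has little influence on the small particles. Up to a constant, $W$ is the hypergeometric function ${}_0F_1(n+\alpha;y)$ of a Hermitian matrix argument. It satisfies, for each $j$,
\begin{equation}\label{PDE}
y_j\frac{\partial_j^2W}W+\beta w_j+\sum_{i\ne j}\frac{y_jw_j-y_iw_i}{y_j-y_i}=1 .
\end{equation}
These equations go back to Muirhead, Yan, and Kaneko, see \cite[Proposition 4.9]{Wi}. For $\alpha=0$ they are the equations of Br\'ezin and Gross \cite{BG}.

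\begin{lemma}\label{lem:small}
We have
\[
\lim_{\eps\downarrow0}\limsup_{n\to\infty}\frac1n\,\E\sum_j\frac{\eps n}{x_j+\eps n}\,\partial_j\log F(x)=0 .
\]
\end{lemma}

\begin{proof}
Take $\bar A=Cn\ge\max(A_n,B_n)$ and $y=\bar Ax$. By Lemma~\ref{lem:U}(a) we may replace $n^{-1}\partial_j\log F$ by $w_j(y)$. Let $\tilde w_j=w_j(0,y_2,\dots,y_n)$. By Lemma~\ref{lem:W} we have $w_j(y)\le w_1(y)\le\tilde w_1$ and $w_j(y)\le\tilde w_j+1/y_j$, so that
\begin{equation}\label{split}
w_j(y)\le\tilde w_j+\min(\tilde w_1,1/y_j).
\end{equation}

We use \eqref{PDE} at the point $(0,y_2,\dots,y_n)$. For $j=1$ it reads
\begin{equation}\label{first}
\beta\tilde w_1+\sum_{i\ge2}\tilde w_i=1 .
\end{equation}
By Lemma~\ref{lem:W}(c), each quotient in the sum in \eqref{PDE} is at most $\min(w_i,w_j)$. By Lemma~\ref{lem:W}(a), $\partial_j^2W/W\le w_j^2$. Hence $1\le y_j\tilde w_j^2+(\alpha+j)\tilde w_j+\sum_{i>j}\tilde w_i$ for $j\ge2$. Subtracting \eqref{first}, we find
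\begin{equation}\label{key}
\beta\tilde w_1+\sum_{i=2}^j\tilde w_i\le y_j\tilde w_j^2+(\alpha+j)\tilde w_j .
\end{equation}

By the behavior of $\nu$ at $0$, there are $c,C,\delta_0>0$ with the following property. For every $\delta<\delta_0/3$, with high probability $cj^2\le y_j\le Cj^2$ for all $\delta n\le j\le\delta_0n$. By \eqref{first}, some $j$ in this range has $j\tilde w_j\le2/\log(\delta_0/\delta)$. For this $j$, \eqref{key} gives
\[
\sum_{i\le\delta n}\tilde w_i\le\frac C{\log(\delta_0/\delta)} .
\]
For $i>\delta n$ the weight $\eps n/(x_i+\eps n)$ is at most $C\eps/\delta^2$. Since $\sum_i\tilde w_i$ is bounded by \eqref{first}, the first term of \eqref{split} contributes nothing in the limit. We also see that $\tilde w_1\to0$ in probability.

For the second term, we have $\sum_j\min(\delta,1/y_j)\le2\bar A^{-1}Y(1/(\bar A\delta))$ for any $\delta>0$. By \eqref{Ybound} this has $L^2$ norm at most $C(\sqrt\delta+\delta)$. We use this with a small $\delta$ on the event $\tilde w_1\le\delta$. On the complement, whose probability tends to $0$, we use it with $1/\beta\ge\tilde w_1$ in place of $\delta$.
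\end{proof}

\begin{proposition}\label{prop:hard}
In probability we have $\beta\Lambda_m/n\to c_0$, and $\Pi_m(z)\to\beta^{-z}\Gamma(\beta)/\Gamma(\beta-z)$ locally uniformly.
\end{proposition}

\begin{proof}
Let $D(m)=\E_m\sum_j(1-\partial_j\log s_m)$. With $\eta=\eps n$, the identity \eqref{loop} becomes
\[
D(m)=\E_m\big[\eta Y(\eta)^2+(\alpha+\eta)Y(\eta)\big]-\E_m\sum_j\frac\eta{x_j+\eta}\,\partial_j\log s_m .
\]
After division by $n$, the first term tends in probability to $\eps g(\eps)^2+\eps g(\eps)$. The last sum is non-negative, and $\E[\partial_j\log s_m\mid x]=\partial_j\log F$. So \eqref{gasym} and Lemma~\ref{lem:small} show that $D(m)/n\to c_0$ in probability. It is now enough to consider admissible sequences with $D(m)/n\to c_0$ and $m_n\le Mn$, where $M$ is an integer.

Let $\mathcal H$ be the set of integers in $[0,Mn]$ that do not occur in $m$. For $\alpha>0$, integration by parts and \eqref{moments} with $p=-1$ give
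\[
D(m)=\alpha\,\E_m\sum_j\frac1{x_j}=\alpha\prod_i\frac{\ell_i}{\ell_i-1}-\alpha .
\]
This can be written as
\begin{equation}\label{holes}
D(m)+\alpha=(Mn+\beta)\prod_{i\in\mathcal H}\Big(1-\frac1{i+\beta}\Big).
\end{equation}
For fixed $m$ both sides are analytic in $\alpha>-1$, so \eqref{holes} holds for all these $\alpha$.

Next put $y=-\zeta(-\eps)=\eps(1+g(\eps))$. By \eqref{curve},
\[
\frac{y^2}\eps=y\exp\int\frac{d\sigma(s)}{s+y}=(M+y)\exp\Big(-\int_0^M\frac{1-\sigma'(s)}{s+y}\,ds\Big).
\]
Letting $\eps\downarrow0$ and using \eqref{gasym}, we get $c_0/M=\exp(-\int_0^M(1-\sigma'(s))\,ds/s)$. This is also the limit of the product in \eqref{holes}. In particular that product is positive, so all its factors lie in $(0,1)$.

The factors with $i>\eps n$ already account for the integral over $[\eps,M]$. Hence
\[
\limsup_{n\to\infty}\sum_{i\in\mathcal H,\ i\le\eps n}\frac1{i+\beta}\le\int_0^\eps\frac{1-\sigma'(s)}s\,ds ,
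\]
which tends to $0$ with $\eps$. So $\min\mathcal H\to\infty$. It follows that $\Pi_m$ tends to the product over all of $\beta,\beta+1,\dots$, which is the stated function by Euler's formula. It also follows that $\prod_{i\in\mathcal H}(1-(i+\beta)^{-2})\to1$, and therefore
\[
\beta\Lambda_m=(Mn+\beta+1)\prod_{i\in\mathcal H}\Big(1+\frac1{i+\beta}\Big)^{-1}\sim c_0n .\qedhere
\]
\end{proof}

\section{Proofs of the theorems}

Theorem~\ref{thm:global} is contained in Proposition~\ref{prop:LLN}.

\begin{proof}[Proof of Theorem~\ref{thm:sine}]
Let $\xi=x^*/\tau$, where $\nu$ has the density $d=\tau\rho^*$. Put $x=n\xi+u/d$ and $y=n\xi+u'/d$.

We first take an admissible sequence. As $\eps\downarrow0$ we have $\Im\zeta(\xi+i\eps)\to\pi\xi d$, and $\zeta(\xi+i\eps)$ stays bounded by \eqref{curve}. A limit point $z_0$ satisfies $S'(z_0)=0$ and $\Im z_0=\pi\xi d$. By Lemma~\ref{lem:contour}, $z_0$ lies on the graph of $v_\sigma$, and $\Re S$ has a non-degenerate strict maximum at $z_0$ on the vertical half-line through it. At $\Re z_0$ we have $T'=0$ and $T''=|\Phi'(z_0)|^2/\Re\Phi'(z_0)>0$. Since $T$ is convex, $z_0$ is the unique minimum point of $\Re S$ on the graph over $[0,\infty)$.

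We replace $z,w$ in \eqref{kernel} by $nz,nw$. For $z$ we take the vertical line through $z_0$. For $w$ we take a piecewise smooth approximation of the graph of $\max(v_\sigma,\eps)$ over $[-\eps,M]$ together with its mirror image, closed by two vertical segments. If $M$ is large and $\eps$ is small, then $\Re S>\Re S(z_0)$ on this contour, except at $z_0$ and $\bar z_0$. By (S1) with $\xi_n=\xi$, $S_n'$ has a zero $z_n\to z_0$, and we move both contours by $o(1)$ so that they cross at $z_n$ and $\bar z_n$.

By (S1)--(S3), the double integral over these contours is bounded by an exponentially small term plus
\[
C\iint e^{-cn(|z-z_n|^2+|w-z_n|^2)}\frac{|dz|\,|dw|}{|z-w|}=O(n^{-1/2}).
\]
The crossing of the contours produces a residue at $w=z$, so that
\[
K^m(x,y)=\frac n{2\pi iy}\int_{\bar z_n}^{z_n}\Big(\frac yx\Big)^{nz}dz+o(1)=\Big(\frac yx\Big)^{n\Re z_n}\Big(d\,\frac{\sin\pi(u-u')}{\pi(u-u')}+o(1)\Big).
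\]
The first factor on the right cancels in determinants.

To average over $m$ we need a bound that holds for all $m$. Take for $z$ the line $\Re z=1$, and for $w$ the boundary of $\{\Re w>-1,\ |\Im w|<1\}$. There $|Q(nz)/Q(nw)|\le(1+|z-w|)^n$, and Stirling's formula gives $|K^m(x,y)|\le e^{Cn}$. By Corollary~\ref{cor:tail}, the event $m_n>Mn$ contributes $o(1)$ to $\E\det[K^m]$ if $M$ is large in terms of $k$. By Proposition~\ref{prop:LLN}, so does the event $\{m_n\le Mn,\ \sigma_m\notin\mathcal U\}$ for every neighborhood $\mathcal U$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:airy}]
By \eqref{rho} and Proposition~\ref{prop:edge}, the density has the stated behavior with $c=(\kappa/2)^{1/3}/r_0$.

Take an admissible sequence that satisfies \eqref{gap}. We use $S$ with $\xi=q$ and $S_n$ with $\xi_n=q_m$. Let $\lambda=(2/\kappa)^{1/3}/r_0$. After replacing $z,w$ in \eqref{kernel} by $nz,nw$, we substitute
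\[
x=nq_me^{\pm\lambda un^{-2/3}},\quad y=nq_me^{\pm\lambda u'n^{-2/3}},\quad z=z_m\pm\frac{\hat z}{\lambda n^{1/3}},\quad w=z_m\pm\frac{\hat w}{\lambda n^{1/3}} .
\]
Near $z_c$ we have $S_n'=\log(\xi_m/q_m)+O(1/n)$. By \eqref{saddle}, $n(S_n(z)-S_n(z_m))\to\hat z^3/3$.

In a small fixed neighborhood of $z_c$, we let $\hat z$ run on the rays from $1$ with arguments $\pi/3$ and $-\pi/3$, and $\hat w$ on the rays from $-1$ with arguments $2\pi/3$ and $-2\pi/3$. We continue the $z$-contour vertically. On that side of $z_c$ we have $\Phi'>0$ and hence $v_\sigma=0$, so $\Re S$ keeps decreasing. For the same reason $T$ has one-sided derivative $0$ at $z_c$. By convexity, $T$ is non-decreasing as we move away from $z_c$. We continue the $w$-contour vertically to the graph of $v_\sigma$, and then along this graph around the points $\ell_i/n$, lifted off the real axis as in the previous proof.

By (S2) and (S3) the continuations contribute exponentially small terms. After removal of the factor $\exp(\pm\lambda n^{1/3}z_m(u'-u))$, which cancels in determinants, $K^m(x,y)\,|dy/du'|$ thus converges to
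\[
\frac1{(2\pi i)^2}\iint\frac{e^{\hat z^3/3-u\hat z}}{e^{\hat w^3/3-u'\hat w}}\,\frac{d\hat z\,d\hat w}{\hat z-\hat w},
\]
with both contours oriented upward. This is the Airy kernel. Since $\Re\hat z\ge1$ and $\Re\hat w\le-1$ on the whole contours, the rescaled kernel is at most $Ce^{-u-u'}$ when $u$ and $u'$ are bounded below. Hence the Fredholm expansions converge, and so does the joint law of the $k$ extreme points in the variable $u$.

By Propositions~\ref{prop:LLN} and~\ref{prop:gap} the same holds for random $m$, and by Proposition~\ref{prop:center} we may replace $q_m$ by $q_n^*$. Since $\tau q\lambda=1/c$, the theorem follows with $x_n^*=\tau q_n^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bessel}]
Put $x=u/(c_0n)$ and $y=u'/(c_0n)$ in \eqref{kernel0}. By Proposition~\ref{prop:hard} and the majorant of Section~\ref{sec:origin}, $K^m(x,y)/(c_0n)$ converges in probability, locally uniformly for $u,u'>0$, to
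\[
\frac1{(2\pi i)^2\,u'}\int_{\mathcal C_-}dz\int_{\mathcal C_+}dw\,\frac{\Gamma(z)\Gamma(\beta-w)}{\Gamma(\beta-z)\Gamma(w)}\,\frac{u^{-z}u'^{\,w}}{z-w}.
\]
We insert $(z-w)^{-1}=-\int_0^1s^{w-z-1}ds$ and sum the residues in $z$ and $w$. The result is
\[
u'^{\,\alpha}\int_0^1f(-su)f(-su')\,s^\alpha\,ds=\Big(\frac{u'}u\Big)^{\alpha/2}\int_0^1J_\alpha(2\sqrt{su})\,J_\alpha(2\sqrt{su'})\,ds .
\]
By \eqref{Kbound} the rescaled kernels are bounded uniformly in $m$, so the expectations of their determinants converge as well. The factor $(u'/u)^{\alpha/2}$ cancels. Finally $X=\tau x/n=4u/(cn^2)$, and replacing $4u$ by $u$ gives the theorem.
\end{proof}

\end{document}
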